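\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Zero--infinity laws on Veronese curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $g$-dimensional Hausdorff measure of the set of real numbers that are $\Psi$-approximable by integer polynomials of degree at most $n$. For $n\le4$ we determine it for every pair $(g,\Psi)$ admitted in the Generalised Baker--Schmidt Problem. The answer involves $n$ series, one for each multiplicity of a root. We then restrict to polynomials of height $H$ and discriminant $O(H^{2(n-1-\lambda)})$. Hussain, Schleischitz and Simmons gave a sufficient condition for the resulting set to be null when $n=3$ and $\lambda<9/20$. For submultiplicative $\Psi$, and under a mild condition on $g$, we give a necessary and sufficient one. It holds in every degree for $0\le\lambda\le1$, and for cubics in the whole range $0\le\lambda\le2$. For arbitrary $g$ we find the critical exponent in their convergence criterion.
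\end{abstract}
\maketitle

\section{Introduction}

Let $\Psi$ be a decreasing function. Jarn\'ik's theorem (1931) measures the set of real $x$ for which $|qx-p|\le\Psi(q)$ has infinitely many integer solutions. Its $g$-dimensional Hausdorff measure is zero or infinite according as $\sum q\,g(\Psi(q)/q)$ converges or diverges. This paper treats the same question with $qx-p$ replaced by a polynomial of higher degree.

\medskip
\noindent{\bf Notation.} An \emph{approximating function} is a non-increasing function $\Psi:\N\to(0,\infty)$ tending to $0$. We put $\Psi(t)=\Psi(\lceil t\rceil)$ for real $t>0$. A \emph{dimension function} is a continuous non-decreasing function $g$ on $[0,\infty)$ with $g(0)=0$. We always make the customary assumption that $g(r)/r$ is non-increasing and tends to infinity as $r\to0$. Thus
\begin{equation}\label{gbasic}
g(ur)\le\max\{1,u\}\,g(r)\qquad(u,r>0).
\end{equation}
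For non-constant $P\in\Z[t]$, the height $H_P$ is the largest modulus of a coefficient and $a_P$ is the leading coefficient. The discriminant $D(P)$ is taken with respect to the actual degree of $P$, and equals $1$ if $P$ is linear. Irreducible means irreducible in $\Z[t]$, so irreducible polynomials are primitive. A number is \emph{dyadic} if it is an integer power of $2$. The symbols $\ll$ and $\asymp$ have their usual meaning.

\subsection{Dual approximation on Veronese curves.}
Put
\[
A_n(\Psi)=\{x\in\R:\ |P(x)|\le\Psi(H_P)\text{ for infinitely many }P\in\Z[t],\ 1\le\deg P\le n\}.
\]
This set parametrises the dually $\Psi$-approximable points of the Veronese curve $\VV_n=\{(x,\dots,x^n):x\in\R\}$. In the dual setting one usually omits the constant coefficient from the height. Locally this changes heights by a bounded factor, which our proofs allow. For $\VV_n$ the Generalised Baker--Schmidt Problem (GBSP) reads as follows.

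\begin{problem}\label{GBSP}
Is $\HH^g(A_n(\Psi))$ zero or infinite according as the series
\begin{equation}\label{main}
\sum_{q=1}^\infty q^n g\left(\frac{\Psi(q)}q\right)
\end{equation}
converges or diverges?
\end{problem}

\subsection{Earlier work.}
Sprind\v zuk \cite{Spr} proved Mahler's conjecture that $A_n(q^{-\tau})$ has Lebesgue measure zero for $\tau>n$. Its Hausdorff dimension is $(n+1)/(\tau+1)$, the lower bound being due to Baker and Schmidt \cite{BS} and the upper bound to Bernik \cite{Bernik}. Beresnevich, Dickinson and Velani \cite{BDV} proved the divergence half of Problem~\ref{GBSP}.

The convergence half was proved for $n=2$ by Hussain \cite{Hussain}, under a growth condition on $g$. Huang \cite{Huang} treated $\HH^s$ on nondegenerate planar curves. Pezzoni \cite{Pez} dealt with irreducible cubics, and with all cubics when $\Psi$ is a power. Hussain, Schleischitz and Simmons \cite{HSS} extended the last result to a wider class of $\Psi$. They also showed that, for irregular $g$ and $\Psi$, squares of linear polynomials can force $\HH^g(A_2(\Psi))=\infty$ although \eqref{main} converges.

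So \eqref{main} cannot be the criterion in general. Our first aim is to find the correct criterion, which we do for $n\le4$. The theorems of \cite{Pez,HSS} also cover cubics of small discriminant, where they give a sufficient condition for measure zero. Our second aim is to replace this condition by a zero--infinity law in every degree.

\section{Hausdorff measure on Veronese curves}

\subsection{Degrees up to four}
For $1\le k\le n\le4$ define
\[
\Psi_k(q)=\begin{cases}\Psi(q^k)^{1/k}&\text{if }k\mid n,\\[1ex]
\Big(\sum_{v=1}^q\Psi(q^kv)\Big)^{1/k}&\text{if }k\nmid n,\end{cases}
\qquad\qquad
S_k=\sum_{q=1}^\infty q^{\lfloor n/k\rfloor}g\left(\frac{\Psi_k(q)}q\right).
\]
The second case occurs for $(n,k)=(3,2)$ and $(4,3)$. The series $S_1$ is \eqref{main}.

\begin{theorem}\label{thmA}
Let $n\le4$. For every approximating function $\Psi$ and every dimension function $g$,
\[
\HH^g(A_n(\Psi))=\begin{cases}0&\text{if }S_1+\dots+S_n<\infty,\\ \infty&\text{if }S_1+\dots+S_n=\infty.\end{cases}
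\]
\end{theorem}

The series $S_k$ accounts for roots of multiplicity $k$. The case $n=2$ is implicit in \cite{Hussain,HSS}. For $n=3$ the three series are
\[
\sum_q q^3g\Big(\frac{\Psi(q)}q\Big),\qquad
\sum_q q\,g\Big(\frac{\sqrt{\Psi(q^2)+\Psi(2q^2)+\dots+\Psi(q^3)}}q\Big),\qquad
\sum_q q\,g\Big(\frac{\sqrt[3]{\Psi(q^3)}}q\Big).
\]
The inner sum has no counterpart on the parabola. It arises because a typical fraction $p/q$ has large partial quotients, each of which yields a small factor $vt-u$ in $(qt-p)^2(vt-u)$. Pure powers alone would suggest a wrong answer.

\begin{theorem}\label{thmEx}
For $n=3$, Theorem~\ref{thmA} becomes false if $\Psi_2(q)$ is replaced by $\Psi(q^2)^{1/2}$.
\end{theorem}

Let $A_n^\circ(\Psi)$ be defined like $A_n(\Psi)$, using only polynomials without repeated roots. For this set the series \eqref{main} suffices, with no regularity assumption on $\Psi$.

\begin{theorem}\label{thmSimple}
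Let $n\ge1$. If $n\ge5$, assume that $r^{-(n+2)/(2n-2)}g(r)$ is non-increasing. Then, for every approximating function $\Psi$, the measure $\HH^g(A_n^\circ(\Psi))$ is zero or infinite according as \eqref{main} converges or diverges.
\end{theorem}

\subsection{Arbitrary degree and small discriminant}
Following Pezzoni, let $A_{n,\lambda}(\Psi)$ be defined like $A_n(\Psi)$, using only polynomials with
\begin{equation}\label{disc}
|D(P)|\le cH_P^{2(n-1-\lambda)}.
\end{equation}
We fix any $c$ so large that $|D(P)|\le cH_P^{2\deg P-2}$ whenever $\deg P\le n$. Then $A_{n,0}(\Psi)=A_n(\Psi)$. Statements of measure zero follow for smaller $c$ by inclusion. The natural range is $0\le\lambda\le n-1$, since beyond it \eqref{disc} forces $D(P)=0$ at large heights.

\begin{theorem}[Hussain--Schleischitz--Simmons \cite{HSS}]\label{thmHSS}
Let $0\le\lambda<9/20$. Suppose that $\log\Psi(q)/\log q$ is eventually non-increasing and that $\Psi(q/2)\ll\Psi(q)$. Then
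\[
\HH^g(A_{3,\lambda}(\Psi))=0\qquad\text{if}\qquad\sum_{q=1}^\infty q^{3-2\lambda/3}g\left(\frac{\Psi(q)}q\right)<\infty.
\]
\end{theorem}

We shall assume only that
\begin{equation}\label{sub}
\Psi(qq')\ll\Psi(q)\Psi(q')\qquad(q,q'\in\N).
\end{equation}
This follows from the first hypothesis on $\Psi$ in Theorem~\ref{thmHSS}. Indeed that hypothesis gives $\Psi(qq')\le\Psi(q)\Psi(q')$ when $q,q'$ are both large, and monotonicity covers the other cases. The second hypothesis is dropped, so that $\Psi(q)=e^{-q}$ is allowed. For $1\le m\le n$ put
\[
\lambda_m=\max\{0,\lambda-n+m\},\qquad
T_m=\sum_{q=1}^\infty q^{\,m-\frac{m+2}m\lambda_m}\,g\left(q^{\frac2m\lambda_m}\,\frac{\Psi(q)}q\right).
\]

\begin{theorem}\label{thmB}
Let either $n\ge2$ and $0\le\lambda\le1$, or $n=3$ and $0\le\lambda\le2$. Let $\Psi$ satisfy \eqref{sub}. If $\lambda>0$, assume that $r^{-s}g(r)$ is non-increasing for some $s\in(0,1)$. Then
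\[
\HH^g(A_{n,\lambda}(\Psi))=\begin{cases}0&\text{if }T_1+\dots+T_n<\infty,\\ \infty&\text{if }T_1+\dots+T_n=\infty.\end{cases}
\]
\end{theorem}

Taking powers for $g$ and $\Psi$ gives the dimension.

\begin{corollary}
For $n,\lambda$ as in Theorem~\ref{thmB} and $\tau>n-\lambda$,
\[
\dim_{\HH}A_{n,\lambda}(q^{-\tau})=\max_{1\le m\le n}\frac{m(m+1)-(m+2)\lambda_m}{m(\tau+1)-2\lambda_m}.
\]
\end{corollary}

For $n=3$ and $\lambda\le1$ this is the larger of $(12-5\lambda)/(3\tau+3-2\lambda)$ and $3/(\tau+1)$. In its range, Theorem~\ref{thmHSS} gives only the upper bound $(12-2\lambda)/(3\tau+3)$. Without the extra condition on $g$ we have the following.

\begin{theorem}\label{thmC}
Let $n,\lambda,\Psi$ be as in Theorem~\ref{thmB}, and let $g$ be any dimension function. Let $\mu<\lambda$, or $\mu=\lambda=0$. Then
\[
\HH^g(A_{n,\lambda}(\Psi))=0\qquad\text{if}\qquad\sum_{q=1}^\infty q^{n-\mu}g\left(\frac{\Psi(q)}q\right)<\infty.
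\]
For every $\mu>\lambda$ this implication fails for some $g$ and $\Psi$.
\end{theorem}

The case $n=3$, $\mu=2\lambda/3$ contains Theorem~\ref{thmHSS}.

The exponent in $T_n$ reflects the number of polynomials of height at most $Q$ with $0<|D(P)|\ll Q^{2(n-1-\lambda)}$. Beresnevich, Bernik and G\"otze \cite{BBG} showed that there are $\gg Q^{n+1-(n+2)\lambda/n}$ of them. For $n=3$, matching upper bounds are due to Kaliada, G\"otze and Kukso \cite{KGK} when $\lambda<3/5$, and to Badziahin \cite{Bad} in the whole range up to a factor $Q^\varepsilon$. We need weighted upper bounds with no such loss. Our main tool is Lemma~\ref{key}, which counts irreducible polynomials with roots in prescribed discs.

The results above do not cover all degrees and all $\lambda$.

\begin{problem}
Find the analogue of Theorem~\ref{thmA} for $n\ge5$, and extend Theorem~\ref{thmB} to $\lambda>1$ for $n\ge4$.
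\end{problem}

Our proof of Theorem~\ref{thmA} meets two obstacles at $n=5$. The second term in \eqref{moment} below, with $s=1$, overtakes the first. Moreover, for $k\nmid n$ the cofactor of a $k$th power need no longer be linear.

\section{Hausdorff measure and regular systems}

The \emph{cost} of a countable family of sets $U_i\subset\R$ is $\sum_i g(\operatorname{diam}U_i)$. The measure $\HH^g(A)$ is the limit, as $\rho\to0$, of the infimum of the costs of covers of $A$ by sets of diameter at most $\rho$. By \eqref{gbasic}, Lipschitz maps preserve null sets. We use the Hausdorff--Cantelli lemma in the following form: if a sequence of families has summable costs, then the points covered by infinitely many of the families form an $\HH^g$-null set.

Each of $S_k$ and $T_m$ has the form $\sum q^ag(q^b\Phi(q))$ with $\Phi$ non-increasing. When $k\nmid n$, this is because the mean $q^{-1}\sum_{v\le q}\Psi(q^kv)$ is non-increasing. By \eqref{gbasic}, such a series converges if and only if $\sum Q^{a+1}g(Q^b\Phi(Q))$ converges, where $Q\ge1$ is dyadic. Multiplying $\Phi$ or its argument by a constant does not affect convergence.

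Let $\nu>0$. Call a sequence of finite sets $X_j\subset[0,1]$ \emph{$\nu$-regular} if distinct points of $X_j$ are $\gg2^{-\nu j}$ apart and
\[
\#(X_j\cap I)\gg2^{\nu j}|I|\qquad\text{for every interval }I\subset[0,1]\text{ and all }j\ge j_0(I).
\]
The implied constants must not depend on $j$ or $I$. The next lemma is standard in the theory of regular and ubiquitous systems \cite{BS,BDV}.

\begin{lemma}\label{reg}
Let $(X_j)$ be $\nu$-regular.
\begin{enumerate}
\item[(i)] Let $I\subset[0,1]$ be an interval and $\mathcal J$ a finite set of indices $j\ge j_1(I)$. Let $0<u_j\le2^{-\nu j}$ and $\Theta=\sum_{j\in\mathcal J}2^{\nu j}u_j$. Then the set of $x\in I$ with $\dist(x,X_j)<u_j$ for some $j\in\mathcal J$ has Lebesgue measure $\gg\min\{1,\Theta\}|I|$.
\item[(ii)] If $b_j>0$ and $\sum2^{\nu j}g(b_j)=\infty$, then the set of $x\in[0,1]$ with $\dist(x,X_j)<\min\{b_j,2^{-\nu j}\}$ for infinitely many $j$ has infinite $\HH^g$-measure.
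\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\theta_j=2^{\nu j}u_j$. Let $U_j\subset I$ be the union of the balls $B(\xi,u_j)$ with $\xi\in X_j$ in the middle half of $I$. Then $|U_j|\asymp\theta_j|I|$, and for $i\le j$ separation gives
\[
|U_i\cap U_j|\ll2^{\nu i}|I|\,(2^{\nu j}u_i+1)u_j=(\theta_i\theta_j+2^{-\nu(j-i)}\theta_j)|I|.
\]
By Cauchy--Schwarz, $|\bigcup U_j|\gg|I|\Theta^2/(\Theta^2+\Theta)$.

(ii) Since $2^{\nu j}g(2^{-\nu j})\to\infty$, we may assume $b_j\le2^{-\nu j}$. Apply (i) with $u_j=\min\{g(b_j),2^{-\nu j}\}$. The limsup set of the balls $B(\xi,g(b_j))$, $\xi\in X_j$, has measure $\gg|I|$ in every $I$. By the density theorem it has full measure in $[0,1]$. The Mass Transference Principle \cite{BV} states that in this situation the limsup set of the balls $B(\xi,b_j)$ has $\HH^g$-measure $\HH^g([0,1])=\infty$.
\end{proof}

Beresnevich \cite{Ber} proved that, for $h\ge h_0(m,I)$, an interval $I\subset[0,1]$ contains $\gg_m h^{m+1}|I|$ algebraic numbers of degree $m$ and height at most $h$, at mutual distances $\gg_m h^{-m-1}$. Here the height of a number is that of its minimal polynomial. Let $Y_m(h)$ be a maximal $h^{-m-1}$-separated set of algebraic numbers in $[0,1]$ of degree $m$ and height at most $h$. By maximality,
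\begin{equation}\label{Yreg}
(Y_m(\varepsilon2^j))_j\text{ is $(m+1)$-regular for every fixed }\varepsilon>0.
\end{equation}

\section{Counting polynomials with close roots}\label{count}

In this section $n$ is the exact degree and $Q\ge1$.

\subsection{Roots in prescribed discs}
The following lemma is modelled on Clifford's theorem, whose analogue for number fields is due to Groenewegen \cite{Gro}. We prove it directly.

\begin{lemma}\label{key}
Let $n\ge2$, $z_1,\dots,z_n\in\CC$ and $\delta_1,\dots,\delta_n>0$. Suppose that complex conjugation permutes the pairs $(z_i,\delta_i)$, counted with multiplicity. Put
\[
d_{ij}=|z_i-z_j|+\delta_i+\delta_j,\qquad\Gamma=\prod_{i<j}d_{ij},\qquad\delta=\prod_i\delta_i.
\]
The number $N$ of irreducible polynomials $a\prod_{i=1}^n(t-\alpha_i)$ with $Q/2<a\le Q$ and $|\alpha_i-z_i|\le\delta_i$ for all $i$ satisfies
\[
N\ll_n1+Q^n\Gamma\delta^{1/2}+Q^{n+1}\Gamma\delta.
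\]
\end{lemma}

\begin{proof}
Write $U=Q^n\Gamma\delta^{1/2}$ and $V=Q^{n+1}\Gamma\delta$. On $\CC[t]_{\le n}$ define the norm
\[
\|F\|=\sup_{z\in\CC}\frac{|F(z)|}{Q\prod_i(|z-z_i|+\delta_i)}.
\]
It is invariant under conjugation of the coefficients, and the counted polynomials have norm at most $1$.

Fix one of them, $P=a\prod(t-\alpha_i)$. Let $\mu_1\le\dots\le\mu_n$ be the successive minima of the lattice $\Lambda=\Z[t]_{\le n}/\Z P$ for the quotient norm on $\R[t]_{\le n}/\R P$. Let $k$ be the number of minima not exceeding $1$. The counted polynomials have distinct images in $\Lambda$, because their leading coefficients differ by less than $a$. The standard lattice point bound \cite{Henk} gives
\begin{equation}\label{latt}
N\ll(\mu_1\cdots\mu_k)^{-1}.
\end{equation}
We claim that
\begin{equation}\label{minima}
\mu_1\cdots\mu_n\gg V^{-1},\qquad\mu_1^n\gg U^{-2},\qquad\mu_n^n\ll(U/V)^2.
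\end{equation}
The lemma follows from \eqref{latt} and \eqref{minima}. If $k\le n/2$, then $N\ll U^{2k/n}\le1+U$. If $k>n/2$, then
\[
N\ll V\mu_n^{n-k}\ll V(U/V)^{2(n-k)/n}\le U+V.
\]

\emph{The product of the minima.} Number the discs so that $\delta_1\le\dots\le\delta_n$. For each $j$ choose a circle about $z_j$, with radius in $[\delta_j,2\delta_j]$, at distance $\gg\delta_j$ from every $z_i$. Integrating over it, put
\[
\ell_j(F)=\frac1{2\pi\mathrm i}\oint\frac{F(z)\,dz}{\prod_{i\le j}(z-z_i)},\qquad\text{so that}\qquad
|\ell_j(F)|\ll\|F\|\,Q\delta_j\prod_{i>j}d_{ij}.
\]
Let $\ell_{n+1}(F)$ be the coefficient of $t^n$, so that $|\ell_{n+1}(F)|\le\|F\|Q$. Consider the monic basis $G_m=\prod_{i<m}(t-z_i)$, $1\le m\le n+1$. We have $\ell_j(G_j)=1$, and $\ell_j(G_m)=0$ for $m>j$. Hence the forms $\ell_j$ have determinant $1$, and the coefficient vectors of any $F_0,\dots,F_n$ satisfy
\[
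|\det(F_0,\dots,F_n)|\ll V\|F_0\|\cdots\|F_n\|.
\]
Take $F_0=P$, and let $F_1,\dots,F_n$ be real lifts of least norm of independent vectors of $\Lambda$ attaining the minima. The determinant is a non-zero integer, which proves the first inequality.

\emph{The first minimum.} If $F\in\Z[t]_{\le n}$ is not a multiple of $P$, then $a^n\prod_iF(\alpha_i)$ is a non-zero integer, since $P$ is irreducible. This number depends only on $F$ modulo $\R P$. As $|F(\alpha_i)|\le\|F\|Q\prod_jd_{ij}$, we obtain $1\ll\mu_1^nQ^{2n}\Gamma^2\delta=\mu_1^nU^2$.

\emph{The last minimum.} By Mahler's transference theorem \cite[Chapter VIII]{Cas}, the dual of $\Lambda$ has a non-zero vector of norm $\ll1/\mu_n$. So there is a non-zero linear form $\ell$ with integer coefficients such that $\ell(P)=0$ and $|\ell(F)|\ll\|F\|/\mu_n$. Taking real and imaginary parts extends this bound to complex $F$.

Put $K=\mathbb Q(\alpha_1)$, $G=P/(t-\alpha_1)$ and $\xi=\ell(G)\in K$. The conjugates of $\xi$ are the numbers $\ell(P/(t-\alpha_i))$. The polynomials $P/(t-\alpha_i)$ together with $P$ form a basis, so $\xi\ne0$.

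Let $\mathfrak a$ be the fractional ideal $(1,\alpha_1)$ of $K$. By Gauss's lemma, $\mathfrak a$ has norm $1/a$ and the coefficients of $G$ lie in $\mathfrak a^{-1}$. Since $\ell(P)=0$ we have $\alpha_1\xi=\ell(tG)$. Thus both $\xi$ and $\alpha_1\xi$ lie in $\mathfrak a^{-1}$, which means that $\xi\in\mathfrak a^{-2}$. Using $\|P/(t-\alpha_i)\|\le1/\delta_i$, we find
\[
Q^2\ll a^2\le|N_{K/\mathbb Q}(\xi)|\ll\mu_n^{-n}\delta^{-1}.
\]
As $Q^2\delta=(V/U)^2$, this completes the proof of \eqref{minima}.
\end{proof}

\subsection{Roots close to a real point}
Fix $C_0\ge1$; implied constants may depend on it. Call an integer polynomial $P$ \emph{normal} if $a_P>0$ and all its roots $\alpha_i$ have modulus at most $C_0$. Then $H_P\asymp a_P$, and the factors of $P$ are normal up to sign. Write $\pi_P(z)=|P(z)|/a_P$. Let $\II_n(Q)$ be the set of normal irreducible polynomials of degree $n$ with $Q/2<a_P\le Q$.

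A \emph{pair} $(P,y)$ consists of a normal polynomial $P$ without repeated roots and the real part $y$ of one of its roots. Order the distances from $y$ to the $n$ roots increasingly. For $j\ge2$ let $r_j$ be the least dyadic number not below the $j$th distance, and put $r_1=r_2$. Define
\[
w=(r_2\cdots r_n)^{-1},\qquad W_P=\max_i\prod_{j\ne i}|\alpha_i-\alpha_j|^{-1},\qquad\Delta_P=\prod_{i<j}|\alpha_i-\alpha_j|.
\]
For $n=1$ all three equal $1$. The $j$th root is within $2r_j$ of the first, and $|D(P)|\ge1$. Hence
\begin{equation}\label{wbound}
1\ll w\ll W_P\ll\Delta_P^{-1}\le a_P^{n-1}.
\end{equation}
Suppose that $x\in\R$ and that $y$ is the real part of a root nearest to $x$. Every root $\beta$ then satisfies $|x-y|\le|x-\beta|$, and therefore $|y-\beta|\le2|x-\beta|$. It follows that
\begin{equation}\label{near}
|x-y|^k\,r_{k+1}\cdots r_n\ll\pi_P(x)\qquad(1\le k\le n).
\end{equation}
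In particular $|x-y|\ll w\,\pi_P(x)$.

\begin{lemma}\label{pairs}
Let $n\ge2$. The pairs with $P\in\II_n(Q)$ can be divided into ordinary pairs and exceptional pairs of orders $k=2,\dots,n$, with the following properties.
\begin{enumerate}
\item[(i)] For dyadic $Y$, there are $\ll Q^{n+1}Y^{-2}+Q^nY^{-1}$ ordinary pairs with $w=Y$.
\item[(ii)] The sum of $(r_{k+1}\cdots r_n)^{-1/k}$ over the exceptional pairs of order $k$ is $\ll Q^{2n/k^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<u_1\le\dots\le u_n\ll1$ put $U(\mathbf u)=Q^n\prod u_j^{j-1/2}$ and $V(\mathbf u)=Q^{n+1}\prod u_j^j$. Cover $[-C_0,C_0]$ by $O(1/u_1)$ intervals of length $u_1$. For each interval apply Lemma~\ref{key} with $\delta_j=2u_j$ and with every $z_j$ equal to its midpoint. The number of pairs with $r_j\le u_j$ for all $j$ is thus
\begin{equation}\label{profile}
\ll u_1^{-1}\big(1+U(\mathbf u)+V(\mathbf u)\big).
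\end{equation}

Call a pair ordinary if $U(\mathbf r)\ge1$. As $r_1=r_2$, the number of ordinary pairs with given $\mathbf r$ is
\[
\ll Q^{n+1}w^{-2}\prod_{j\ge3}r_j^{j-2}+Q^nw^{-1}\prod_{j\ge3}r_j^{j-3/2}.
\]
The numbers $w,r_3,\dots,r_n$ determine $\mathbf r$. Summing over dyadic $r_3,\dots,r_n\ll1$ proves (i).

For any other pair, let $\sigma$ be the largest dyadic number such that $u_j=\max\{r_j,\sigma\}$ gives $U(\mathbf u)<1$. Then $r_2\le\sigma<1$ and $U(\mathbf u)\asymp1$. Define the order $k\ge2$ to be the number of $j$ with $r_j\le\sigma$. Since $\sum_{j\le k}(j-\frac12)=k^2/2$, we have
\begin{equation}\label{sigma}
\sigma^{-1}\asymp Q^{2n/k^2}\prod_{j>k}r_j^{(2j-1)/k^2}.
\end{equation}
Chebyshev's sum inequality gives $\prod u_j^{j-1/2}\ge(\prod u_j)^{n/2}$, whence $V(\mathbf u)\le U(\mathbf u)^{1+1/n}<1$. Given $k,r_{k+1},\dots,r_n$, there are $O(1)$ values of $\sigma$, and by \eqref{profile} each accounts for $\ll\sigma^{-1}$ pairs. Now (ii) follows by summing \eqref{sigma} with the stated weights, because $(2j-1)/k^2>1/k$ for $j>k$.
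\end{proof}

In particular there are $\ll Q^{n/2}$ exceptional pairs. Together with \eqref{wbound}, this gives, for $P\in\II_n(Q)$ and $0\le s\le1$,
\begin{equation}\label{moment}
\sum_{\text{ordinary pairs}}w\ll Q^{n+1},\qquad\sum_{\text{all pairs}}w^s\ll Q^{n+1}+Q^{n/2+(n-1)s}.
\end{equation}
For $n=1$ we call every pair ordinary, and \eqref{moment} is trivial.

\subsection{Small discriminants}
Let $e_i$ be the distance from $\alpha_i$ to the nearest other root of $P$, and put $E_P=e_1\cdots e_n$.

\begin{lemma}\label{small}
Let $n\ge2$, $0\le s<1$ and $\eta,\varepsilon>0$.
\begin{enumerate}
\item[(i)] Summing over $P\in\II_n(Q)$ with $\Delta_P\le\eta$ and $E_P\ge Q^{-2}$, we have
\begin{equation}\label{Wsum}
\sum W_P^s\ll_s Q^{n+1}\eta^{1+2(1-s)/n}.
\end{equation}
\item[(ii)] There are $\ll_\varepsilon Q^{n-1+\varepsilon}$ polynomials $P\in\II_n(Q)$ with $E_P<Q^{-2}$. There are none if $n=2$.
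\end{enumerate}
\end{lemma}

\begin{proof}
We may fix the involution $\iota$ by which conjugation acts on the roots. The root vectors then lie in the $n$-dimensional real space $\Omega=\{z\in\CC^n:z_{\iota(i)}=\overline{z_i}\}$. We regard $\Delta,W,E,e_i$ as functions on $\Omega$. Let $\Omega_0$ be a sufficiently large fixed ball in $\Omega$.

\emph{Step 1: two integrals.} Let $0<\theta<1$, and let $\mathcal F$ be a forest on $\{1,\dots,n\}$. The forms $z_i-z_j$, $\{i,j\}\in\mathcal F$, are linearly independent. By multilinearity of the exterior product, we can replace each by its real or imaginary part and keep independence on $\Omega$. Therefore
\begin{equation}\label{forest}
\prod_{\{i,j\}\in\mathcal F}|z_i-z_j|^{-\theta}\quad\text{is locally integrable on }\Omega.
\end{equation}
Join each $i$ to its nearest neighbour $i^*$, breaking ties by a fixed ordering of the edges. The edges $\{i,i^*\}$ form a forest, and each arises at most twice. Hence $E^{-\theta/2}$ is integrable on $\Omega_0$, and
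\begin{equation}\label{int1}
|\{z\in\Omega_0:E(z)\ll Q^{-2}\}|\ll_\theta Q^{-\theta}.
\end{equation}

Next put $\kappa=2(1-s)/n$. We show that $W^s\Delta^{-\kappa}$ is integrable near any point whose coordinates are not all equal. Group the indices into classes $\mathcal C$ according to equal coordinates of that point. Each class has at most $n-1$ elements. Put $\Pi_{\mathcal C}=\min_{i\in\mathcal C}\prod_{j\in\mathcal C\setminus\{i\}}|z_i-z_j|$. Near the point we have
\[
W\ll\prod_{\mathcal C}\Pi_{\mathcal C}^{-1},\qquad\Delta\gg\prod_{\mathcal C}\Pi_{\mathcal C}^{(n-1)/2}.
\]
So \eqref{forest} applies to unions of disjoint stars, with $\theta=s+(1-s)(n-1)/n<1$.

Write $z=(x,\dots,x)+u\omega$, where $x\in\R$, $u>0$, and $\omega$ lies on the unit sphere of the hyperplane $\sum z_i=0$. The functions $W$ and $\Delta$ do not depend on $x$, and are homogeneous in $u$ of degrees $1-n$ and $n(n-1)/2$. Integrating first against $u^{n-2}du$, we get
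\begin{equation}\label{int2}
\int_{\Omega_0\cap\{\Delta\le\eta\}}W^s\ll\eta^\kappa\int W(\omega)^s\Delta(\omega)^{-\kappa}\,d\omega\ll\eta^\kappa.
\end{equation}

\emph{Step 2: boxes.} Given $P\in\II_n(Q)$, let $\sigma\in[0,1]$ be least with $\prod\max\{e_i,\sigma\}\ge Q^{-2}$. Choose dyadic $\delta_i$ with $\delta_i\le\max\{e_i,\sigma\}<2\delta_i$, and note that $\delta_{\iota(i)}=\delta_i$. For each such vector $(\delta_i)$, tile $\Omega$ by boxes in which the real coordinates of $z_i$ range over intervals of length $\delta_i/16$. These boxes have volume $\asymp\delta=\prod\delta_i$. Assign $P$ to the box of its tiling that contains its root vector. We count the polynomials assigned to a box by Lemma~\ref{key}, taking for the $z_i$ the roots of one of them.

In case (i) we have $\sigma=0$, so $|z_i-z_j|\asymp|\alpha_i-\alpha_j|$ throughout the box. Also $\Gamma\asymp\Delta_P\ge Q^{1-n}$ and $\delta\gg Q^{-2}$. Thus $\ll Q^{n+1}\Delta_P\delta$ polynomials are assigned to the box, and they contribute $\ll Q^{n+1}\eta\int_{\rm box}W^s$ to the sum. A point $z$ lies in $O(1)$ of these boxes, since $\delta_i\asymp e_i(z)$. As $\Delta\ll\eta$ on each of them, \eqref{int2} gives \eqref{Wsum}.

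In case (ii) we have $\delta\asymp Q^{-2}$. Since $e_{i^*}\le e_i$, we have $\delta_{i^*}\le\delta_i$ and $d_{ii^*}\le4\delta_i$. Hence $\Gamma^2\ll\delta$, and $\ll Q^{n-2}$ polynomials are assigned to the box. Throughout the box $e_i(z)\ll\delta_i$, so $E(z)\ll Q^{-2}$. By \eqref{int1}, each tiling has $\ll Q^{2-\theta}$ such boxes. There are $\ll(\log2Q)^n$ tilings, because $Q^{-2}\ll\delta_i\ll1$. Taking $\theta$ close to $1$ proves the bound. Finally, for $n=2$ we have $E_P=\Delta_P^2\ge Q^{-2}$.
\end{proof}

For cubics we can do more by counting within classes of binary forms, an idea that goes back to Davenport \cite{Dav61}; compare \cite{Bad}. We use the fact that there are $O(X)$ classes under $\mathrm{GL}_2(\Z)$ of integral binary cubic forms, reducible or not, with $0<|D|\le X$; see \cite{Dav51,Shi}.

\begin{lemma}\label{cubic}
For $n=3$, the bound \eqref{Wsum} holds for the sum over all normal cubics with $Q/2<a_P\le Q$ and $0<\Delta_P\le\eta$.
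\end{lemma}

\begin{proof}
Fix dyadic $b\le b'\ll1$, and consider the cubics with $|\alpha_1-\alpha_2|\asymp b$ and $|\alpha_1-\alpha_3|\asymp|\alpha_2-\alpha_3|\asymp b'$. Every cubic in the sum is of such a type. Their discriminants satisfy $|D|\asymp Q^4b^2b'^4$, so they lie in $\ll Q^4b^2b'^4$ classes.

Fix a representative $F=L_1L_2L_3$ of a class, with complex linear forms $L_i$. Put $c_{ij}=|\det(L_i,L_j)|$, so that $c_{12}c_{13}c_{23}=|D|^{1/2}$. Suppose that $P(t)=F(pt+p',qt+q')$ with $pq'-p'q=\pm1$. At the cost of a factor $6$ we may assume that $\alpha_i$ comes from $L_i$. Then $a_P=\prod L_i(p,q)$ and $c_{ij}=|L_i(p,q)L_j(p,q)(\alpha_i-\alpha_j)|$. Hence
\[
|L_3(p,q)|\ll Qb/c_{12},\qquad|L_1(p,q)|\ll Qb'/c_{23}.
\]
These inequalities define a symmetric convex body in $\R^2$. Any two of its vectors have determinant $\ll Q^2bb'|D|^{-1/2}\asymp1/b'$, so its area is $\ll1/b'$. It therefore contains $\ll1/b'$ primitive integer points. Indeed there are at most two if its integer points are collinear, and otherwise their number is bounded by a constant times the area. Given $(p,q)$, the polynomial $P$ is determined up to $t\mapsto\pm t+j$ with $j\in\Z$ and up to sign. Normality leaves $O(1)$ choices.

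So there are $\ll Q^4b^2b'^3$ cubics of the given type, and they have $W_P\asymp(bb')^{-1}$. Summing over $b\le b'$ with $bb'^2\ll\eta$ gives
\[
\sum W_P^s\ll Q^4\sum_{b'}\min\{b'^{\,5-2s},\eta^{2-s}b'^{\,s-1}\}\ll Q^4\eta^{(5-2s)/3}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems}

\subsection{Reduction to normal polynomials}\label{red}
Countable sets are null, so we consider only transcendental $x$. For the convergence parts we make a classical change of variable; compare \cite{Spr}.

Let $M\in\N$, $|x|\le M$, and let $P$ have degree $m\le n$. By interpolation, $|P(j)|\gg H_P$ for some $j\in\{M+1,\dots,M+n+1\}$. The polynomial $\tilde P(t)=\pm t^mP(j+1/t)$ has degree $m$ and discriminant $D(P)$, and $a_{\tilde P}\asymp H_{\tilde P}\asymp H_P$. So it is normal for some $C_0=C_0(n,M)$. The map $x\mapsto\tilde x=1/(x-j)$ is bi-Lipschitz from $[-M,M]$ into $[-1,1]$, and $|\tilde P(\tilde x)|\le|P(x)|$.

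It therefore suffices to fix $C\ge1$ and to treat the transcendental $x\in[-1,1]$ for which
\begin{equation}\label{ineq}
|P(x)|\le C\Psi(a_P/C)
\end{equation}
holds for infinitely many normal $P$ of degree at most $n$. Condition \eqref{disc} implies
\begin{equation}\label{disc2}
\Delta_P\ll a_P^{-\lambda_m},\qquad m=\deg P.
\end{equation}
Both conditions pass to the primitive part of $P$. Since $0<|P(x)|\to0$, infinitely many primitive parts occur. So we may assume that $P$ is primitive.

From now on $Q$ is large and dyadic. If $Q/2<a_P\le Q$, then \eqref{ineq} gives
\[
\pi_P(x)\le\rho_Q:=\frac{2C}Q\,\Psi\Big(\frac Q{2C}\Big).
\]
Given $k$, let $q$ be the dyadic number with $q^k\le Q/(2C)<(2q)^k$. Then
\begin{equation}\label{Qq}
Q\asymp q^k,\qquad\rho_Q^{1/k}\ll\Psi(q^k)^{1/k}/q,
\end{equation}
and each $q$ arises from at most $k$ values of $Q$.

\subsection{Proof of Theorem~\ref{thmA}: convergence}
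Let $\alpha$ be a root of $P$ nearest to $x$. For some $k$, this root has multiplicity $k$ for infinitely many of the polynomials in \eqref{ineq}. We show that the set of such $x$ is null if $S_k<\infty$. Write $P=R^kG$, where $R$ is the minimal polynomial of $\alpha$, and let $m=\deg R\le n/k$. As $\alpha$ is a nearest root,
\begin{equation}\label{cof}
|G(\alpha)|\ll|G(x)|.
\end{equation}

\smallskip
\noindent{\bf Case I: $k\mid n$.} Let $R\in\II_m(h)$ with $h$ dyadic. Then $h\ll Q^{1/k}$ and $a_G\asymp Q/h^k$. The resultant of $R$ and $G$ is a non-zero integer, and all roots are bounded. Hence
\[
1\ll h^{n-km}(Q/h^k)^m\,\pi_G(\alpha).
\]
With \eqref{cof} this gives $\pi_R(x)\ll Z\rho_Q^{1/k}$, where $Z=Q^{m/k}h^{n/k-2m}\gg1$. By \eqref{near}, we have $|x-y|\ll wZ\rho_Q^{1/k}$ for some pair $(R,y)$.

Since $m\le4$, we have $3m/2-1\le m+1$, and \eqref{moment} gives $\sum w\ll h^{m+1}$. By \eqref{gbasic}, the intervals obtained for a given $Q$ have cost
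\[
\ll g(\rho_Q^{1/k})\sum_{m\le n/k}\ \sum_{h\ll Q^{1/k}}Q^{m/k}h^{n/k-m+1}\ll Q^{(n/k+1)/k}g(\rho_Q^{1/k}).
\]
By \eqref{Qq} this is $\ll q^{n/k+1}g(\Psi_k(q)/q)$, which is summable over dyadic $q$.

\smallskip
\noindent{\bf Case II: $k\nmid n$.} Now $k=n-1\ge2$. Thus $R=qt-p$, and $G$ is either a constant $v$ or $vt-u$, where $v\ge1$ and $|u|\le C_0v$. Let $h$ be dyadic with $Ch\le q<2Ch$. Arbitrarily large $h$ occur, because $p/q\to x$. By \eqref{ineq} and \eqref{cof},
\[
\Big|x-\frac pq\Big|\ll f(p/q)^{1/k}\,\frac{\Psi_k(h)}h,\qquad\text{where}\qquad
f(p/q)=\sup_G\frac{\phi(v)}{|G(p/q)|},\quad\phi(v)=\frac{\Psi(h^kv)}{\Psi_k(h)^k}.
\]
The supremum runs over all $G$ of the above form with $G(p/q)\ne0$. The function $\phi$ is non-increasing and $\sum_{v\le h}\phi(v)=1$.

Constant $G$ contribute at most $1$ to $f$. Linear $G$ with $v>h$ contribute at most $2C$, since $\phi(v)\le1/h$ and $|G(p/q)|\ge1/q$. So if $f(p/q)>Y\ge2C$, there are $v\le h$ and $|u|\le C_0v$ with
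\[
0<|vp-uq|\le2Ch\phi(v)/Y.
\]
We may take $u,v$ coprime, as removing a common factor preserves this inequality. For given $u,v$ there are $\ll h\phi(v)/Y$ possible values of the non-zero integer $vp-uq$. Each value determines $q$ modulo $v$, and so arises from $\ll h/v$ fractions. Summing over $u$ and $v$, we find $\ll h^2/Y$ fractions with $f(p/q)>Y$.

There are $\ll h^2$ fractions in all, and $1/k<1$. Hence $\sum_{p/q}\max\{1,f(p/q)^{1/k}\}\ll h^2$. The cost for a given $h$ is therefore $\ll h^2g(\Psi_k(h)/h)$, which is summable. \qed

\subsection{Proof of Theorem~\ref{thmA}: divergence}\label{divA}
Suppose that $S_k=\infty$, and write $h=2^j$.

\smallskip
\noindent{\bf Case I: $k\mid n$.} This case does not use $n\le4$. Take $X_j=Y_{n/k}(\varepsilon h)$ with $\varepsilon$ small, and $b_j=\Psi_k(h)/h$. Let $R$ be the minimal polynomial of $\xi\in X_j$. Then $H_{R^k}\le h^k$, and $|R(x)|\le h|x-\xi|$ on $[0,1]$. So $|x-\xi|<b_j$ implies $|R(x)^k|\le\Psi(h^k)\le\Psi(H_{R^k})$. If $x$ is transcendental and this happens for infinitely many $j$, then infinitely many distinct polynomials occur, as $\Psi(h^k)\to0$. Now \eqref{Yreg} and Lemma~\ref{reg}(ii) give $\HH^g(A_n(\Psi))=\infty$.

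\smallskip
\noindent{\bf Case II: $k\nmid n$.} Define $\phi$ as above, and let $v^*$ be the largest $v\le h$ with $\phi(v)\ge1/(2h)$. Then $\sum_{v\le v^*}\phi(v)\ge1/2$. By \eqref{gbasic} we can choose $K_j\to\infty$ so slowly that
\[
\sum_j4^jg(b_j)=\infty,\qquad b_j=\frac{\Psi_k(h)}{(K_j+2)h}.
\]
Let $X_j$ be the set of reduced fractions $p/q\in[0,1]$ with $q\le h/2$ such that
\begin{equation}\label{good}
|vp/q-u|\le K_j\phi(v)\qquad\text{for some integers }1\le v\le v^*,\ 0\le u\le v.
\end{equation}
Suppose that $p/q\in X_j$ and $|x-p/q|<\min\{b_j,h^{-2}\}$. Then $|vx-u|\le K_j\phi(v)+1/h\le(K_j+2)\phi(v)$. The polynomial $P=(qt-p)^k(vt-u)$ has degree $n$ and height at most $(2q)^kv\le h^kv$. Moreover
\[
|P(x)|\le(hb_j)^k(K_j+2)\phi(v)\le\Psi(h^kv)\le\Psi(H_P).
\]
By Lemma~\ref{reg}(ii), it remains to prove that $(X_j)$ is $2$-regular. Separation is clear.

Fix an interval $I\subset[0,1]$ with middle half $I'$, and let $j$ be large. If $\phi(1)\ge1/K_j$, every fraction satisfies \eqref{good} with $v=1$, and so $\#(X_j\cap I)\gg h^2|I|$. Assume now that $\phi(1)<1/K_j$.

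The Farey sequences of order $2^i$ form a $2$-regular sequence. Apply Lemma~\ref{reg}(i) to it on $I'$, with $u_i=2^{-i}\phi(2^i)\le4^{-i}$, using the indices $i\ge i_1=j_1(I')$ with $2^i\le v^*$. Here
\[
\Theta\ge\sum_{2^{i_1}\le v\le v^*}\phi(v)\ge\frac12-\frac{2^{i_1}}{K_j}\ge\frac14.
\]
We obtain a set of $x\in I'$ of measure at least $\kappa|I|$, with $\kappa>0$ absolute, such that $|vx-u|\le\phi(v)$ for some $1\le v\le v^*$ and $0\le u\le v$.

By Dirichlet's theorem, each such $x$ has a reduced fraction with $q\le h/2$ and $|qx-p|\le2/h$. Put $\varepsilon=\kappa/8$. The $x\in I'$ for which $q\le\varepsilon h$ is possible have measure at most
\[
\sum_{q\le\varepsilon h}(q|I'|+3)\frac4{qh}\le2\varepsilon|I|+o(1).
\]
The others form a set of measure at least $\kappa|I|/2$ and satisfy $|x-p/q|\le2/(\varepsilon h^2)$. For them $p/q\in I$, and
\[
|vp/q-u|\le\phi(v)+\frac2{\varepsilon h}\le\Big(1+\frac4\varepsilon\Big)\phi(v)\le K_j\phi(v).
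\]
Thus $p/q\in X_j$, and comparing measures gives $\#(X_j\cap I)\gg h^2|I|$. \qed

\subsection{Proof of Theorem~\ref{thmEx}}
As in the example of \cite{HSS} on the parabola, we take a step function $\Psi$ and a piecewise linear $g$. Let $Q_0=0$ and $Q_j=2^{6N_j}$ with integers $N_j\ge j^2$. Put $\Psi(q)=\varepsilon_j$ for $Q_{j-1}<q\le Q_j$, and $\rho_j=\varepsilon_j/Q_j$. Let
\[
g=\sum_jg_j,\qquad g_j(r)=j^{-2}\min\big\{rQ_j^{-1}\rho_j^{-1/2},\,Q_j^{-2/3}\big\}.
\]
By \eqref{gbasic}, the three series of the modified criterion are $\ll\sum_jG_j(g)$, where
\[
G_j(f)=Q_j^4f(\rho_j)+Q_jf(\rho_j^{1/2})+Q_j^{2/3}f(\rho_j^{1/3}).
\]
Choose the parameters in the order $Q_1,\varepsilon_1,Q_2,\varepsilon_2,\dots$. Take $Q_j>Q_{j-1}^2$ so large that $3Q_i^4Q_j^{-2/3}\le2^{-j}$ for $i<j$. This ensures $G_i(g_j)\le2^{-j}$. Then take $\varepsilon_j$ smaller than its predecessors and so small that $\rho_j\le Q_j^{-6}$ and $G_j(g_i)\le2^{-j}$ for $i<j$. Now $g$ is a concave dimension function and $G_j(g_j)\le3j^{-2}$. Hence the three series converge.

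On the other hand, let $h$ be dyadic with $Q_j^{1/3}\le h\le Q_j^{1/2}$. Then $\Psi_2(h)^2\ge\varepsilon_jQ_j/h^2$, and so $h^2g(\Psi_2(h)/h)\ge j^{-2}$. There are more than $j^2$ such $h$ for each $j$. Thus $S_2=\infty$, and $\HH^g(A_3(\Psi))=\infty$ by Theorem~\ref{thmA}. \qed

\subsection{Proof of Theorem~\ref{thmSimple}}
The reduction of Section~\ref{red} creates no repeated roots, so only $k=1$ occurs. In Case I of the convergence proof, the restriction $n\le4$ served only to bound $\sum w$. For $n\ge5$ put $s=(n+2)/(2n-2)$. Then \eqref{moment} gives $\sum w^s\ll h^{m+1}$ for every $m\le n$. The hypothesis on $g$ gives $g(wZ\rho_Q)\ll w^sZg(\rho_Q)$. So the same bound for the cost holds. The divergence part is Case I of Section~\ref{divA} with $k=1$, which uses only irreducible polynomials. \qed

\subsection{Proof of Theorem~\ref{thmB}: convergence}
Let $B_m$ be the set of transcendental $x\in[-1,1]$ such that, for some $C$, the inequality \eqref{ineq} holds for infinitely many normal irreducible polynomials of degree $m$. The next lemma is a variant of the irreducibility theorem of \cite{HSS}.

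\begin{lemma}\label{factor}
Assume \eqref{sub}. Let $x\in[-1,1]$ be transcendental and outside $B_1\cup\dots\cup B_m$. Then \eqref{ineq} has only finitely many primitive normal solutions of degree at most $n$ whose irreducible factors all have degree at most $m$.
\end{lemma}

\begin{proof}
Write $P=R_1\cdots R_f$, with leading coefficients $a_1\ge\dots\ge a_f$, and let $a_P\to\infty$. Then $a_1\to\infty$. The assumption on $x$ gives $|R_i(x)|\gg_x\Psi(a_i)$ for all $i$, and $\Psi(\lfloor a_1/C\rfloor)=o(|R_1(x)|)$. By \eqref{sub},
\[
\Psi(a_P/C)\ll\Psi(\lfloor a_1/C\rfloor)\Psi(a_2)\cdots\Psi(a_f)=o(|P(x)|).\qedhere
\]
\end{proof}

To a pair $(P,y)$ with $Q/2<a_P\le Q$ attach the set of $x$ such that $\pi_P(x)\le\rho_Q$ and $y$ is the real part of a root nearest to $x$. The cost of a family of pairs means the cost of these sets. Their diameters are bounded by \eqref{near}.

\emph{Step 1: no condition on the discriminant.} By Lemma~\ref{pairs}(ii) and \eqref{gbasic}, the exceptional pairs of order $k$ with $P\in\II_m(Q)$ have cost $\ll Q^{2m/k^2}g(\rho_Q^{1/k})$. By \eqref{Qq} and \eqref{sub} this is
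\[
\ll q^{2m/k}g(\Psi(q)/q)\le q^mg(\Psi(q)/q).
\]
So the exceptional pairs of degree $m$ have summable costs if $\sum_{q\in\N}q^{m-1}g(\Psi(q)/q)<\infty$. By \eqref{moment}, the ordinary pairs have cost $\ll Q^{m+1}g(\rho_Q)$. Taking the union over $C\in\N$, we conclude that
\begin{equation}\label{Bm}
\HH^g(B_m)=0\qquad\text{if}\qquad\sum_{q=1}^\infty q^mg(\Psi(q)/q)<\infty.
\end{equation}
With Lemma~\ref{factor}, this settles the case $\lambda=0$.

\emph{Step 2: the main term.} Let $\lambda>0$, so that $g(ur)\le(1+u^s)g(r)$. Let $\eta\asymp Q^{-\lambda_m}$ be the bound in \eqref{disc2}. Consider a family of polynomials of degree $m$ that satisfies \eqref{Wsum}, with $m$ in place of $n$, for both exponents $0$ and $s$. By \eqref{wbound}, its pairs have cost
\begin{equation}\label{maincost}
\ll g(\eta^{-2/m}\rho_Q)\sum_P\big(1+\eta^{2s/m}W_P^s\big)\ll Q^{m+1}\eta^{1+2/m}g(\eta^{-2/m}\rho_Q).
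\end{equation}
This is summable over $Q$ if $T_m<\infty$.

\emph{Step 3: $0<\lambda\le1$.} Here $T_{n-1}=\sum q^{n-1}g(\Psi(q)/q)$ is finite. By \eqref{Bm} and Lemma~\ref{factor}, only irreducible polynomials of degree $n$ matter. Step 1 disposes of their exceptional pairs. Step 2 and Lemma~\ref{small}(i) dispose of the polynomials with $E_P\ge Q^{-2}$.

The ordinary pairs with $E_P<Q^{-2}$ remain. For those with $w\le Q$ use Lemma~\ref{small}(ii) with $\varepsilon=1-s$, and for the others use Lemma~\ref{pairs}(i). This gives
\begin{equation}\label{rest}
\sum w^s\ll Q^n+\sum_{Y>Q\text{ dyadic}}\big(Q^{n+1}Y^{s-2}+Q^nY^{s-1}\big)\ll Q^n.
\end{equation}
Their cost is thus $\ll Q^ng(\rho_Q)$, which is summable because $T_{n-1}<\infty$.

\emph{Step 4: $n=3$ and $1<\lambda\le2$.} Since $\lambda_1=0$ and $T_1<\infty$, the set $B_1$ is null. By Lemma~\ref{factor} we may assume that $P$ has an irreducible factor of degree at least $2$. Then $P$ is an irreducible quadratic or a cubic without repeated roots. Lemma~\ref{small} covers all the former and Lemma~\ref{cubic} all the latter, so \eqref{maincost} completes the proof. \qed

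\subsection{Proof of Theorem~\ref{thmB}: divergence}
Suppose that $T_m=\infty$. If $\lambda_m=0$, every polynomial of degree $m$ satisfies \eqref{disc}, and we apply Case I of Section~\ref{divA} in degree $m$ with $k=1$. If $\lambda_m=m-1$, then $T_m\le T_1$ by \eqref{gbasic}, and we are in the previous case because $\lambda_1=0$.

So let $0<\lambda_m<m-1$. For $Q=2^j$ and a small constant $\varepsilon>0$ put
\[
N=Q^{\lambda_m/(m(m-1))},\qquad h=\varepsilon QN^{-m},\qquad\nu=m+1-\frac{m+2}m\lambda_m.
\]
Both $N$ and $h$ tend to infinity, and $N^2h^{m+1}=\varepsilon^{m+1}Q^\nu$. There are $O(H^{m+1})$ algebraic numbers of degree $m$ and height at most $H$. Hence $Y_m(h)$ has a subset $\mathcal B$ of $\gg h^{m+1}$ numbers whose minimal polynomials $R$ have $H_R\asymp h$.

List the reduced fractions $p/q\in[0,1-4N^{-2}]$ with $N/2<q\le N$ in increasing order, and keep every tenth. For a kept fraction, there are $m+1$ solutions of $p'q-pq'=1$ with $q\le q'<(m+2)q$. The corresponding points $-q'/q$ are bounded and $1$-separated. By interpolation, each $R$ satisfies $|R(-q'/q)|\gg h$ at one of them. Fix a solution that works for at least $\#\mathcal B/(m+1)$ of the numbers $\beta\in\mathcal B$, and for those $\beta$ put
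\[
\xi=\frac{p\beta+p'}{q\beta+q'}=\frac pq+\frac1{q(q\beta+q')},\qquad
P(t)=(qt-p)^mR\Big(\frac{p'-q't}{qt-p}\Big).
\]
Then $P(\xi)=0$. Let $X_j$ be the set of all these $\xi$.

The map $\beta\mapsto\xi$ has derivative $\asymp N^{-2}$ in modulus, and $0<\xi-p/q\le4N^{-2}$. The kept fractions are at least $10N^{-2}$ apart, and a fixed interval $I$ contains $\gg N^2|I|$ of them for large $j$. Therefore $(X_j)$ is $\nu$-regular.

The coefficients of $P$ are $\ll hN^m$, and the coefficient of $t^m$ is $q^mR(-q'/q)$. So $P$ has degree $m$ and $H_P\asymp\varepsilon Q$. Moreover
\[
|D(P)|=|D(R)|\ll h^{2m-2}\ll\varepsilon^{2\lambda_m}H_P^{2(m-1-\lambda_m)}.
\]
The constants in these bounds do not depend on $\varepsilon$, and $m-1-\lambda_m=n-1-\lambda$. Thus for small $\varepsilon$ we have both \eqref{disc} and $H_P\le Q$.

If $|x-\xi|\le Q^{-\nu}\le N^{-2}$, then $qx-p$ and $p'-q'x$ are $O(1/N)$. Since $P$ is a form of degree $m$ in these two quantities, $|P'(x)|\ll hN^{2-m}\ll Q^{1-2\lambda_m/m}$. Hence $|P(x)|\le\Psi(Q)\le\Psi(H_P)$ if in addition
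\[
|x-\xi|<b_j:=\varepsilon'Q^{2\lambda_m/m-1}\Psi(Q),
\]
where $\varepsilon'>0$ is a small constant. As $T_m=\infty$, the series $\sum2^{\nu j}g(b_j)$ diverges. Lemma~\ref{reg}(ii) now gives $\HH^g(A_{n,\lambda}(\Psi))=\infty$. \qed

\subsection{Proof of Theorem~\ref{thmC}}
The case $\lambda=0$ of the first claim is part of Theorem~\ref{thmB}, so let $\lambda>0$. The hypothesis gives $\sum q^mg(\Psi(q)/q)<\infty$ for all $m\le n-\lambda$. This is all that was needed to apply Step 1 and Lemma~\ref{factor} in Steps 3 and 4.

The pairs left over in those steps satisfy $\sum w^s\ll Q^{n+1-\lambda}$ for every $s\in(0,1)$, by \eqref{Wsum}, Lemma~\ref{cubic} and \eqref{rest}. Since $w\ll Q^{n-1}$, taking $s$ close to $1$ gives $\sum w\ll Q^{n+1-\mu}$. By \eqref{gbasic} their cost is $\ll Q^{n+1-\mu}g(\rho_Q)$, which is summable.

For the second claim let $\mu>\lambda$, $\Psi(q)=q^{\lambda-n}$ and $g(r)=r^s$. The series $\sum q^{n-\mu}g(\Psi(q)/q)$ converges when $s<1$ is close to $1$. However,
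\[
T_n=\sum_{q=1}^\infty q^{(1-s)(n+1-(n+2)\lambda/n)-1}=\infty,
\]
and so $\HH^g(A_{n,\lambda}(\Psi))=\infty$ by Theorem~\ref{thmB}. \qed

\end{document}
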